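\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\wh}{\widehat}

\title{A short proof of the necessary condition for null controllability
in many-server heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atar and Shaikhet [\textit{Ann. Appl. Probab.} \textbf{19} (2009) 521--555]
showed that a critically loaded many-server network can be run with empty
queues for almost all of a finite time interval if its static fluid model is
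throughput sub-optimal. Shaikhet [\textit{Ann. Appl. Probab.} \textbf{25}
(2015) 406--428] proved the converse for networks with two customer classes or
two service pools. We give a short proof of this converse. It uses a
time-dependent solution of the dual of the throughput maximization problem,
whose feasibility comes down to the sign of a $2\times2$ determinant.

The argument also yields a criterion for networks of any size, and it points
to a network with three classes and three pools for which the converse is false.
\end{abstract}

\noindent\textit{AMS subject classifications.} 60K25, 90B22, 90B36, 60F05.

\noindent\textit{Key words and phrases.} Many-server queues, heavy traffic,
null controllability, throughput optimality, duality.

\section{Introduction}

We study parallel queueing networks with $I$ customer classes and $J$ pools of
exponential servers, in the regime of Halfin and Whitt \cite{HW}. Such a
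network is critically loaded, yet Atar, Mandelbaum and Shaikhet \cite{AMS}
found that some policies may keep all its queues empty over a finite time
interval. They called this \emph{null controllability}. Atar and Shaikhet
\cite{AS} obtained a weak form of it, with queues empty outside a set of times
of vanishing measure, whenever the static fluid model is \emph{throughput
sub-optimal}. This means that the nominal population can be rearranged among
the pools so that it is served faster than customers arrive. The effect does
not survive in steady state; see Stolyar and Tezcan \cite{ST}.

Whether sub-optimality is also necessary was left open in \cite{AS}. Shaikhet
\cite[Theorem 2.4]{S} proved that it is when $I=2$ or $J=2$, and we know of no
other proof. That proof decomposes the controlled dynamics along simple paths
of the class--station graph. It then establishes a static result on the
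so-called zero paths, converts it into a state-dependent bound on the drift,
and ends with an analysis of excursions of the total population.

Our purpose is to prove the same theorem without these steps. We give the
classes deterministic weights that solve an ordinary differential equation.
One integration then bounds the total population from below by an expression
involving only the noise, whatever the policy. It remains to let the servers
be slightly slow, which they are with probability bounded away from zero.

The tools are classical. Our prices are the tree potentials of the
transportation problem \cite{D}. Letting dual variables depend on time is the
method of continuous linear programming \cite{Be,T}, and constant dual
variables define the workload in conventional heavy traffic \cite{HL}. Of the
two perturbations in Lemma~\ref{prices}, the first is the easy half of
\cite[Theorem 2]{AS}. The second follows the idea, from the proof of
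\cite[Theorem 3.4]{S}, of testing a zero path against the static allocation
problem. What we add is the choice of weights, and the observation that this
test gives exactly the sign needed to keep the prices feasible. No result of
\cite{AMS,AS,S} is assumed.

Section~\ref{model} describes the model and states the theorem, and
Section~\ref{proof} contains the whole proof. Section~\ref{general} is a
supplement on arbitrary $I$ and $J$. It recovers the extension in
\cite[Theorem 4.3]{S} and shows that the converse fails for $I=J=3$.

\medskip
\noindent\textit{Notation.} For a vector or a matrix, $\|\cdot\|$ is the sum of
the absolute values of the entries. We write $e=(1,\dots,1)$, $u\cdot v$ for
the scalar product, and $\|f\|_t^*=\sup_{0\le s\le t}\|f(s)\|$.

\section{The model and the main result}\label{model}

\subsection{Original model}

We work in the setting of \cite{AS,S}. The classes are $\calI=\{1,\dots,I\}$
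and the stations are $\calJ=\{I+1,\dots,I+J\}$. In the $n$th system there are
$N_j^n$ servers at station $j$. Class-$i$ arrivals are counted by
$A_i^n(t)=A_i(\la_i^nt)$, where $A_i$ is a renewal process whose inter-arrival
times have mean one and finite, possibly zero, variance. Services are driven
by Poisson processes $S_{ij}^n$ of rates $\mu_{ij}^n\ge0$. All these processes
are independent. The pairs $(i,j)$ with $\mu_{ij}^n>0$ are the
\emph{activities}, and they are the same for all $n$.

Let $X_i^n(t)$ count the class-$i$ customers present at time $t$, and let
$\Psi_{ij}^n(t)$ count those in service at station $j$. Then
\begin{gather}
X_i^n(t)=X_i^n(0)+A_i^n(t)-\sum_jS_{ij}^n\Bigl(\int_0^t\Psi_{ij}^n(s)\,ds\Bigr),
\label{dyn}\\
\sum_j\Psi_{ij}^n(t)\le X_i^n(t),\qquad \sum_i\Psi_{ij}^n(t)\le N_j^n .
\label{con}
\end{gather}
A \emph{scheduling control policy} (SCP) is any right-continuous process
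$\Psi^n$ with nonnegative integer entries that vanishes off the activities and
satisfies \eqref{dyn}--\eqref{con}. It may preempt, leave servers idle and
anticipate the future.

\subsection{Static fluid model and throughput sub-optimality}

\begin{assumption}\label{a1}
As $n\to\infty$, we have $\la_i^n/n\to\la_i\in(0,\infty)$,
$N_j^n/n\to\nu_j\in(0,\infty)$ and $\mu_{ij}^n\to\mu_{ij}\in[0,\infty)$, with
$\mu_{ij}>0$ for every activity.
\end{assumption}

The \emph{static allocation problem} of \cite{HL}, written for the amount
$\psi_{ij}$ of class-$i$ fluid held at station $j$, is to minimize $\rho$
subject to
\begin{equation}\label{lp}
\psi_{ij}\ge0,\qquad \sum_j\mu_{ij}\psi_{ij}=\la_i,\qquad
\sum_i\psi_{ij}\le\rho\,\nu_j,\qquad i\in\calI,\ j\in\calJ .
\end{equation}

\begin{assumption}\label{a2}
This problem has a unique solution $(\psi^*,\rho^*)$. Moreover $\rho^*=1$,
$\sum_i\psi_{ij}^*=\nu_j$ for all $j$, and the activities with $\psi_{ij}^*>0$
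are the edges of a tree with vertex set $\calI\cup\calJ$.
\end{assumption}

We call the edges of this tree \emph{basic}, and all other pairs in
$\calI\times\calJ$ \emph{nonbasic}, whether or not they are activities. By
uniqueness $\psi^*$ vanishes off the activities, so it vanishes on every
nonbasic pair. Put $x_i^*=\sum_j\psi_{ij}^*$. Let $\Xi(x,\nu)$ be the set of
nonnegative $\calI\times\calJ$ matrices with row sums at most $x_i$ and column
sums at most $\nu_j$. The fluid model is \emph{throughput optimal} if
\begin{equation}\label{to}
\sum_{i,j}\mu_{ij}\psi_{ij}\le\sum_i\la_i=\sum_{i,j}\mu_{ij}\psi_{ij}^*
\qquad\text{for all }\psi\in\Xi(x^*,\nu),
\end{equation}
and \emph{throughput sub-optimal} otherwise.

\subsection{The main result}

\begin{assumption}\label{a3}
For some constant $c$ and all $n$, each of $\|\la^n/n-\la\|$, $\|\mu^n-\mu\|$,
$\|N^n/n-\nu\|$ and $\|X^n(0)/n-x^*\|$ is at most $cn^{-1/2}$.
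\end{assumption}

\begin{theorem}[Shaikhet \cite{S}]\label{main}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and that $I=2$ or $J=2$. If
some $T>0$ and some sequence of SCPs satisfy
\begin{equation}\label{nc}
\int_0^T1\{e\cdot X^n(s)\ge e\cdot N^n\}\,ds\to0\qquad\text{in probability},
\end{equation}
then the static fluid model is throughput sub-optimal.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Intuition and preparations}

We assume that the fluid model is throughput optimal and show that \eqref{nc}
fails. Set
\[
\wh X^n=\frac{X^n-nx^*}{\sqrt n},\qquad
\wh\Psi^n=\frac{\Psi^n-n\psi^*}{\sqrt n},\qquad
\wh N^n=\frac{N^n-n\nu}{\sqrt n}.
\]
Every SCP satisfies
\begin{equation}\label{scon}
\sum_j\wh\Psi_{ij}^n\le\wh X_i^n,\qquad \sum_i\wh\Psi_{ij}^n\le\wh N_j^n,\qquad
\wh\Psi_{ij}^n\ge0\ \text{ for nonbasic }(i,j).
\end{equation}

Here is the idea. Duality in \eqref{to} gives prices $a_i,b_j\ge0$ for which the
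excess service rate $\sum_{i,j}\mu_{ij}\wh\Psi_{ij}^n$ is at most
$a\cdot\wh X^n+b\cdot\wh N^n$. The obstacle is the term $a\cdot\wh X^n$, which
a policy can change very quickly. We do not estimate this term. Instead we
cancel it, by counting customers with weights that move at velocity $a$ and
reach $e$ at the moment of observation. Since the prices depend on the weights,
this is a differential equation, to be solved backward from that moment.

\subsection{Moving prices}

\begin{lemma}\label{prices}
Let the fluid model be throughput optimal, with $I=2$ or $J=2$. There are
$\tau>0$ and continuous functions $w,a\colon[0,\tau]\to\R_+^{\calI}$ and
$b\colon[0,\tau]\to\R_+^{\calJ}$ such that $w(0)=e$, $w'=-a$ and
\begin{equation}\label{dual}
w_i\mu_{ij}\le a_i+b_j\quad\text{for all }(i,j),\text{ with equality for basic }(i,j).
\end{equation}
\end{lemma}

\begin{proof}
The basic pairs form a spanning tree. Hence, for any $w\in\R^{\calI}$, the
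equalities in \eqref{dual} have a solution $(a,b)$ that is linear in $w$, and
all other solutions arise by adding a constant to the $a_i$ and subtracting it
from the $b_j$. Choose the constant so that $\min_jb_j=0$. Then $(a,b)$ is a
Lipschitz function of $w$, so the equation $w'=-a$, $w(0)=e$ has a $C^1$
solution. This defines $w(t)$, $a(t)$ and $b(t)$.

Fix a nonbasic pair $(i,j)$. The tree path from $i$ to $j$ has the form
$i,l,k,j$, because a longer one would visit three classes and three stations.
By the equalities for $(i,l)$, $(k,l)$ and $(k,j)$, the slack in \eqref{dual} is
\begin{equation}\label{slack}
g:=a_i+b_j-w_i\mu_{ij}=(\mu_{il}-\mu_{ij})\,w_i-(\mu_{kl}-\mu_{kj})\,w_k .
\end{equation}
We claim that either $g(0)>0$, or $g(0)=0$ and $g'(0)>0$. Consider adding to
$\psi^*$, in rows $i,k$ and columns $j,l$, one of the matrices
\[
\eps\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
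\eps\begin{pmatrix}\mu_{il}&-\mu_{ij}\\-\mu_{il}&\mu_{il}\mu_{kj}/\mu_{kl}\end{pmatrix}.
\]
Only basic entries decrease, so the result is nonnegative for small $\eps>0$.

The first perturbation preserves row and column sums and changes the throughput
by $-\eps g(0)$. Thus $g(0)\ge0$ by \eqref{to}. Suppose that $g(0)=0$, so that
the two brackets in \eqref{slack} have a common value $d$. As
$a_k(0)-a_i(0)=\mu_{kl}-\mu_{il}$, we get
\[
g'(0)=d\mu_{kl}-d\mu_{il}
=(\mu_{il}-\mu_{ij})\mu_{kl}-(\mu_{kl}-\mu_{kj})\mu_{il}
=\mu_{il}\mu_{kj}-\mu_{ij}\mu_{kl}.
\]
The second perturbation preserves the service rate of each class and the sum of
column $j$, and it changes the sum of column $l$ by $\eps g'(0)/\mu_{kl}$. If
$g'(0)\le0$, it produces a second solution of \eqref{lp} with $\rho=1$,
contrary to Assumption~\ref{a2}. This proves the claim.

There are finitely many pairs, so \eqref{dual} and $w\ge0$ hold on some interval
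$[0,\tau]$. We have $b\ge0$ by construction, and \eqref{dual} at a station with
$b_j=0$ gives $a\ge0$.
\end{proof}

\subsection{Pathwise estimate}

Let $K=1+\|a\|_\tau^*+\|b\|_\tau^*$. The parameter $\theta$ below will be the
factor by which the servers are slowed.

\begin{lemma}\label{estimate}
For any $n$, any SCP and any $\theta\in[0,1]$, put
\[
D_i(t)=\theta\sum_j\mu_{ij}\int_0^t\wh\Psi_{ij}^n(s)\,ds,\qquad U=\wh X^n+D .
\]
Then
\begin{equation}\label{est}
e\cdot\wh X^n(t)\ge e\cdot U(t)-Kt\bigl(\|U\|_t^*+\|\wh N^n\|\bigr),
\qquad 0\le t\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. For $s\in[0,t]$, evaluate $w,a,b$ at $\theta(t-s)$ and the processes at
$s$. By \eqref{scon} and \eqref{dual},
\[
\sum_{i,j}w_i\mu_{ij}\wh\Psi_{ij}^n\le\sum_{i,j}(a_i+b_j)\wh\Psi_{ij}^n
\le a\cdot\wh X^n+b\cdot\wh N^n .
\]
The function $s\mapsto w\cdot D$ is absolutely continuous, and almost everywhere
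\[
\frac{d}{ds}(w\cdot D)=\theta\,a\cdot D+\theta\sum_{i,j}w_i\mu_{ij}\wh\Psi_{ij}^n
\le\theta\bigl(a\cdot U+b\cdot\wh N^n\bigr)\le K\bigl(\|U\|_t^*+\|\wh N^n\|\bigr).
\]
It equals $0$ at $s=0$ and $e\cdot D(t)=e\cdot U(t)-e\cdot\wh X^n(t)$ at $s=t$.
Integrating gives \eqref{est}.
\end{proof}

\subsection{Finalizing the proof}\label{final}

Fix $T>0$, let $u_0=(\|\nu\|+c)T$, and write
\[
\wh A^n(t)=\frac{A^n(t)-\la^nt}{\sqrt n},\qquad
\wh S^n(u)=\frac{S^n(nu)-\mu^nnu}{\sqrt n}.
\]
By the functional central limit theorem for renewal processes
\cite[Theorem 14.6]{Bi}, the coordinates of $\wh A^n$ and $\wh S^n$ converge
weakly to driftless Brownian motions, the limit of $\wh S_{ij}^n$ having
variance parameter $\mu_{ij}$. In particular, there is a constant $c_1$ with
$\PP(\|\wh A^n\|_T^*\le c_1)\ge1/2$ for all $n$. Define
\[
\delta=\min\Bigl\{T,\tau,\frac1{2K}\Bigr\},\qquad
C=c+c_1+cT+IJ+cu_0,\qquad L=\frac{16C}{\delta\|\la\|},
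\]
and consider the event
\[
\Omega^n=\bigl\{\|\wh A^n\|_T^*\le c_1\bigr\}\cap
\bigcap_{i,j}\Bigl\{\sup_{u\le u_0}\bigl|\wh S_{ij}^n(u)+L\mu_{ij}u\bigr|<1\Bigr\}.
\]
Pairs that are not activities impose no condition here. On a bounded interval,
a nondegenerate Brownian motion lies in any given open uniform ball around a
linear function through the origin with positive probability. Independence and
the portmanteau theorem therefore give
\begin{equation}\label{pos}
\liminf_{n\to\infty}\PP(\Omega^n)>0 .
\end{equation}

Take $n\ge L^2$, any SCP, and $\theta=1-L/\sqrt n$. For $t\le T$ the numbers
$u_{ij}=n^{-1}\int_0^t\Psi_{ij}^n(s)\,ds$ lie in $[0,u_0]$, and
$D_i(t)=(\sqrt n-L)(\sum_j\mu_{ij}u_{ij}-\la_it)$. So \eqref{dyn} becomes
\begin{align*}
U_i(t)-L\la_it={}&\wh X_i^n(0)+\wh A_i^n(t)+\sqrt n\,(\la_i^n/n-\la_i)\,t\\
&-\sum_j\bigl(\wh S_{ij}^n(u_{ij})+L\mu_{ij}u_{ij}\bigr)
-\sqrt n\sum_j(\mu_{ij}^n-\mu_{ij})\,u_{ij}.
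\end{align*}
On $\Omega^n$, the norms of the five terms on the right are bounded by the five
summands of $C$. Thus $\|U(t)-L\la t\|\le C$ for $t\le T$. Also
$\|\wh N^n\|\le C$. For $t\in[\delta/2,\delta]$ we have $Kt\le1/2$, and
\eqref{est} yields
\[
e\cdot\wh X^n(t)-e\cdot\wh N^n
\ge\bigl(L\|\la\|t-C\bigr)-\tfrac12\bigl(L\|\la\|t+2C\bigr)-C
=\tfrac12L\|\la\|t-3C\ge C>0 .
\]
Hence the integral in \eqref{nc} is at least $\delta/2$ on $\Omega^n$. By
\eqref{pos}, it does not tend to zero in probability. Theorem~\ref{main} is
proved.\qed

\section{General structures}\label{general}

Now let $I$ and $J$ be arbitrary. The functions $w,a,b$ are still defined by
the first paragraph of the proof of Lemma~\ref{prices}. A nonbasic pair $(i,j)$
closes a unique cycle with the tree. Let $\sigma$ be the matrix that is $+1$ at
$(i,j)$, alternates between $-1$ and $+1$ around this cycle, and is zero
elsewhere. Its row and column sums vanish. Put
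\[
m_k=-\sum_l\mu_{kl}\sigma_{kl},\qquad k\in\calI .
\]
This is the vector that \cite{S} attaches to the simple path determined by
$(i,j)$. The path is a \emph{zero path} if $e\cdot m=0$.

\begin{theorem}\label{gen}
Suppose that Assumptions \ref{a1}--\ref{a3} hold, that the fluid model is
throughput optimal, and that $a(0)\cdot m<0$ for every zero path. Then
\eqref{nc} fails for every $T>0$ and every sequence of SCPs.
\end{theorem}

\begin{proof}
The slack in \eqref{dual} vanishes on the tree, so at a nonbasic pair it equals
\[
g=\sum_{k,l}\sigma_{kl}(a_k+b_l-w_k\mu_{kl})=w\cdot m .
\]
Applying \eqref{to} to $\psi^*+\eps\sigma$ gives $g(0)=e\cdot m\ge0$. If
$g(0)=0$, then $g'(0)=-a(0)\cdot m>0$. This is the claim in the proof of
Lemma~\ref{prices}, which is the only place where Section~\ref{proof} used the
restriction on $I$ and $J$.
\end{proof}

\begin{remark}
Theorem 4.3 of \cite{S} reaches this conclusion when every zero path is of one
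of three kinds, and it follows from Theorem~\ref{gen}. The first kind is
class-dependent, meaning $m=0$. The second is pool-dependent, meaning
$\sum_k\mu_{kl}\sigma_{kl}=0$ for all $l$. Neither occurs under
Assumption~\ref{a2}: adding $\eps\sigma_{kl}$, respectively
$\eps\sigma_{kl}/\mu_{kl}$, to $\psi^*_{kl}$ along the cycle would give a second
solution of \eqref{lp} with $\rho=1$. For the third kind, every
$\psi\in\Xi(x^*+\kappa m,\nu)$ has throughput less than $e\cdot\la$ when
$\kappa>0$ is small. Since $e\cdot m=0$, there is a unique matrix supported on
the tree with row sums $x^*+\kappa m$ and column sums $\nu$. It is nonnegative
for small $\kappa$, and its throughput is $e\cdot\la+\kappa\,a(0)\cdot m$.
Hence $a(0)\cdot m<0$.
\end{remark}

On a cycle with six vertices, $a(0)\cdot m$ can be positive. This leads to a
negative answer to the general question of \cite{AS,S}.

\begin{theorem}\label{counter}
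There is a sequence of systems with $I=J=3$ that satisfies Assumptions
\ref{a1}--\ref{a3}, has a throughput optimal fluid model, and admits
nonanticipating SCPs under which \eqref{nc} holds for every $T>0$.
\end{theorem}

\begin{proof}
\textit{The model.} With classes $1,2,3$ and stations $4,5,6$, let
\[
\mu=\begin{pmatrix}1&0&0\\4&6&0\\0&4&1\end{pmatrix},\qquad
\la=(1,10,5),\qquad \nu=(2,2,1).
\]
For $\rho\le1$, the constraints \eqref{lp} give in turn $\psi_{14}=1$,
$\psi_{24}\le1$, $\psi_{25}\ge1$, $\psi_{35}\le1$ and $\psi_{36}\ge1$. As
$\nu_6=1$, all of these are equalities, and every station is full. So
Assumption~\ref{a2} holds, with $\psi^*=1$ on the five activities and
$x^*=(1,2,2)$. The prices $a(0)=(0,3,1)$ and $b(0)=(1,3,0)$ satisfy
$\mu_{ij}\le a_i(0)+b_j(0)$ for all pairs. The throughput on $\Xi(x^*,\nu)$ is
therefore at most $a(0)\cdot x^*+b(0)\cdot\nu=16=e\cdot\la$, which is
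\eqref{to}. The pair $(1,6)$ gives a zero path, with $m=(1,2,-3)$ and
$a(0)\cdot m=3$.

Take Poisson arrivals, $\la^n=n\la$, $\mu^n=\mu$, $N^n=n\nu$ and $X^n(0)=nx^*$.
The process $Y=X^n-nx^*$ satisfies
\[
Y_i(t)=M_i^n(t)+\int_0^t\Bigl(n\la_i-\sum_j\mu_{ij}\Psi_{ij}^n(s)\Bigr)ds,
\]
where $M^n$ collects the centered arrival and service processes. Since
$\Psi_{ij}^n\le2n$, the sequence $n^{-1/2}\|M^n\|_T^*$ is tight for every $T$.
We call the integrand the drift.

\textit{The policy.} As in \cite{AS}, we alternate short bursts of one rule with
long stretches of a rule that empties the queues. Rule A sets
$\Psi_{24}^n=\min\{X_2^n,2n\}$, $\Psi_{35}^n=\min\{X_3^n,2n\}$ and all other
entries to zero. Its drift is within $4\|Y\|$ of $nm$. Rule B serves nobody if
$\|Y\|>n$, and otherwise sets
\[
\Psi_{14}^n=n+Y_1,\quad \Psi_{24}^n=n-Y_1,\quad
\Psi_{25}^n=n+Y_1+Y_2,\quad \Psi_{35}^n=n-Y_1-Y_2,
\]
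and $\Psi_{36}^n=n+\min\{e\cdot Y,0\}$. Both rules respect \eqref{con}. When
$\|Y\|\le n$, Rule B leaves nobody waiting if $e\cdot Y\le0$, and its drift is
$F(Y)$, where
\[
F(y)=\bigl(-y_1,\ -2y_1-6y_2,\ 4y_1+4y_2-\min\{e\cdot y,0\}\bigr).
\]
The map $F$ is Lipschitz and positively homogeneous. Let $z'=F(z)$, $z(0)=m$.
Since $e\cdot m=0$ and $e\cdot F(m)=-3$, there is $\gamma>0$ such that
$e\cdot z<0$ on $(0,\gamma]$. For $k=0,1,\dots$ put
\[
h_k=n^{1-1/(k+3)},\qquad t_k=k\gamma+\min\{h_k/n,\gamma\}.
\]
Use Rule A on $[k\gamma,t_k)$ and Rule B on $[t_k,(k+1)\gamma)$.

\textit{The analysis.} Limits are taken in probability as $n\to\infty$, with $k$
fixed. Suppose that $Y(k\gamma)/h_k\to0$, as is the case for $k=0$. For large
$n$, Rule A acts for a time $h_k/n\to0$, and $\sqrt n=o(h_k)$. Gronwall's
inequality thus gives $Y(t_k)/h_k\to m$. Applied to Rule B, it then gives
\begin{equation}\label{fluid}
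\sup_{t_k\le t\le(k+1)\gamma}\bigl\|Y(t)/h_k-z(t-t_k)\bigr\|\to0 .
\end{equation}
More precisely, it gives this up to and including the first time after $t_k$ at
which $\|Y\|>n$. Since $h_k=o(n)$, that time exceeds $(k+1)\gamma$ with
probability tending to one. As $h_k=o(h_{k+1})$, we obtain
$Y((k+1)\gamma)/h_{k+1}\to0$, so \eqref{fluid} holds for all $k$ by induction.
Consequently, for every $k$ and every $\eps\in(0,\gamma)$, the probability that
$e\cdot X^n-e\cdot N^n=e\cdot Y<0$ throughout $[k\gamma+\eps,(k+1)\gamma]$ tends
to one. This implies \eqref{nc} for every $T$.
\end{proof}

\section{Final remarks}

(a) The event $\Omega^n$ and the interval $[\delta/2,\delta]$ of
Section~\ref{final} do not depend on the policy. On that one event, every policy
has at least $C\sqrt n$ customers waiting throughout that interval.

(b) The surplus of customers comes from the service processes. All we used
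about the arrivals is their independence from the services and the tightness of
$\|\wh A^n\|_T^*$. In particular, the inter-arrival distributions may depend on
$n$ in any way that preserves this tightness.

(c) Theorem~\ref{counter} shows that the hypothesis $I=2$ or $J=2$ cannot be
dropped from Theorem~\ref{main}. We have not characterized null controllability
for larger networks. For instance, zero paths with $a(0)\cdot m=0$ are not
treated here.

\end{document}
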